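\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\spn}{\langle\nu\rangle}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}
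\title{Recognition of wave fronts of codimension at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a wave front germ of Legendrian codimension at most one,
of any corank and in any dimension, is determined up to right-left
equivalence by its Jacobi module. This fails in codimension two.
In corank one, the Jacobi module is given by the singularity identifier
and the null vector field, so our result extends the criteria of Saji,
Umehara and Yamada for $A_k$-singularities. For stable fronts, including
those with moduli, the null directions alone suffice, and so does a jet
of explicit order. As applications, we obtain a computable criterion for
every complex stable front, and show that a real stable front is
recognized by its first fundamental form.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be $\R$ or $\C$. Maps are $C^\infty$ in the first case and
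holomorphic in the second. We write $\cO=\cO_n$ for the ring of function
germs on $(\K^n,0)$, $\m$ for its maximal ideal, and $\Omega^1$ for the
module of $1$-forms. A germ $f:(\K^n,0)\to(\K^{n+1},0)$ is a {\em front}
if there is a nowhere vanishing map $\nu=(\nu_1,\dots,\nu_{n+1})$ such
that $\nu\cdot df=0$ and $(f,[\nu])$ is an immersion into
$\K^{n+1}\times P^n(\K)$. We write $f\sim g$ if $f$ and $g$ are right-left
equivalent. The (Legendrian) {\em codimension} of $f$ is
\[
 \cod f:=\dim T(f),\qquad
 T(f):=\cO\Big/\sum\nolimits_i\nu_i\,f^*\cO_{n+1}.
\]
It is invariant under $\sim$, and $f$ is (Legendre) {\em stable} if and
only if $\cod f=0$. The simple stable fronts are those of types $A_k$,
$D_k$, $E_k$, and for $n\ge7$ there are stable fronts with moduli. The
singularities of generic one-parameter families of fronts in $\R^3$ have
codimension at most one (see \cite{AGV,Z}).

Saji, Umehara and Yamada \cite{SUY}, extending \cite{KRSUY}, characterized
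the stable fronts of corank one by the function
$\lambda=\det(f_{x_1},\dots,f_{x_n},\nu)$ and a null vector field $\eta$.
Criteria were later given for cuspidal lips and beaks \cite{IST}, cuspidal
butterflies \cite{IS}, and $D_4^\pm$-singularities in $\R^3$ and $\R^4$
\cite{Saji}. Ishikawa \cite{I} observed that conditions on $(\lambda,\eta)$
depend only on the {\em Jacobi module}
\[
 J_f:=\cO\,df_1+\dots+\cO\,df_{n+1}\subset\Omega^1,
\]
which makes sense in any corank. He proposed recognizing frontals through
their projections to $\K^n$, and did so for several surface singularities
of corank one.

We show that $J_f$ recognizes every front of codimension at most one, and
that this bound is sharp (Theorem~\ref{thm:main}). No classification is
used. For stable fronts we prove more precise statements
(Theorems~\ref{thm:stable} and \ref{thm:nondeg}).
The main step is to recover the ideal $(f_1,\dots,f_{n+1})$ from the
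functions $h$ with $dh\in J_f$, which form Ishikawa's ramification module.
In the weighted homogeneous case an Euler vector field does this. In
general we combine Kostant's theorem on Lie algebra cohomology with an
argument of Brian\c con--Skoda type (Section~\ref{sec:key}).

\section{Criteria for fronts of arbitrary corank}\label{sec:criteria}
Let $f$ be a front of corank $r:=\dim\ker df_0\ge1$. We set
\[
 I_f:=(f_1,\dots,f_{n+1})\subset\cO,\qquad Q_f:=\cO/I_f,
\]
and denote by $\spn\subset Q_f$ the linear span of the $\nu_i$. By the
preparation theorem, $f$ is stable if and only if $\spn=Q_f$.

If $r=1$ and $\eta$ is a vector field with $\eta(0)\neq0$ and
$\eta f_i\in\lambda\cO$ for all $i$, then
$J_f=\{\alpha\,;\,\alpha(\eta)\in\lambda\cO\}$. Thus $J_f$ generalizes
the data used in \cite{SUY}.

\begin{theorem}\label{thm:main}
Let $f_0$ be a front with $\cod f_0\le1$. Then a front $f$ is right-left
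equivalent to $f_0$ if and only if $J_f=\psi^*J_{f_0}$ for some
diffeomorphism germ $\psi$ of $(\K^n,0)$. The assertion is false for
fronts of codimension two.
\end{theorem}

We call $f$ {\em nondegenerate} if the differentials at $0$ of the minors
of size $n-r+1$ of its Jacobian matrix span a space of dimension
$r(r+1)/2$. For $r=1$ this means $d\lambda_0\ne0$. The corank and
nondegeneracy depend only on $J_f+\m^2\Omega^1$. Stable fronts are
nondegenerate (Lemma~\ref{lem:nondeg}).

\begin{theorem}\label{thm:stable}
Let $f_0$ be a stable front of corank $r$, and set $\tau=\dim Q_{f_0}$
and $k=r(\tau+1)+1$. For a front $f$, the following are equivalent{\rm:}
\begin{enumerate}
\item $f\sim f_0$.
\item $f$ is nondegenerate, and there is a diffeomorphism germ $\psi$ with
 $d\psi(\ker df_q)=\ker(df_0)_{\psi(q)}$ for all $q$ near $0$.
\item $J_f\equiv\psi^*J_{f_0}$ modulo $\m^k\Omega^1$ for some
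 diffeomorphism germ $\psi$.
\end{enumerate}
\end{theorem}

\begin{remark}
The criterion of \cite{SUY} for $A_{j+1}$ asks that
$\lambda=\eta\lambda=\dots=\eta^{j-1}\lambda=0\ne\eta^j\lambda$ at $0$,
and that $(\lambda,\dots,\eta^{j-1}\lambda)$ have rank $j$. By the
preparation theorem, there are then coordinates in which $\eta=\partial_t$
and $\lambda$ is a unit times $t^j+x_{j-1}t^{j-2}+\dots+x_2t+x_1$.
So it is the case $r=1$ of (1)$\Leftrightarrow$(2).
\end{remark}

To obtain criteria which do not involve a search for $\psi$, we set
\[
 R_k:=\{h\in\m\,;\,dh\in J_f+\m^k\Omega^1\},\qquad I_k:=R_k\cO,
\]
and let $V_k\subset T_0\K^n$ be the space of values $Y(0)$ of the vector
fields $Y$ with $Y(R_k)\subset\K+I_k$. These are found from
$J_f$ modulo $\m^k\Omega^1$ by finite-dimensional linear algebra.
The next assertion does not assume stability.

\begin{theorem}\label{thm:nondeg}
Let $f$ be a nondegenerate front of corank $r$. Suppose that
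$\dim\cO/I_k\le\tau$ and $k\ge r(\tau+1)$. Then
\[
 I_k=I_f,\qquad \dim V_k=n+1-\dim\spn .
\]
In particular, $f$ is stable if and only if
$\operatorname{codim}V_k=\dim\cO/I_k-1$.
\end{theorem}

\begin{corollary}\label{cor:complex}
Let $\K=\C$, and let $f_0$ be a stable front of corank $r$. Set
$\tau=\dim Q_{f_0}$ and $k=r(\tau+1)$. Then a front $f$ satisfies
$f\sim f_0$ if and only if it is nondegenerate of corank $r$,
$\cO/I_k\cong Q_{f_0}$, and $\operatorname{codim}V_k=\tau-1$.
\end{corollary}

\begin{corollary}\label{cor:metric}
Let $\K=\R$, and let $f$ be a stable front. If a front $g$ satisfies
$C^{-1}|df|^2\le|dg|^2\le C|df|^2$ near $0$ for a constant $C>0$, then
$g\sim f$.
\end{corollary}

\begin{corollary}\label{cor:proj}
Let $f$, $g$ be fronts with $\cod f\le1$. Let
$\pi,\pi':\K^{n+1}\to\K^n$ be linear maps which are injective on the
limiting tangent hyperplanes of $f$ and $g$ at $0$, respectively.
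If $\pi\circ f\sim\pi'\circ g$, then $f\sim g$.
\end{corollary}

We do not claim that the orders $k$ above are optimal. The assertions on
stable fronts are proved in Sections~\ref{sec:key} and \ref{sec:proof},
and the proof of Theorem~\ref{thm:main} is completed in
Section~\ref{sec:one}.

\section{Adapted coordinates and nondegeneracy}\label{sec:coord}
We recall the usual generating function \cite{AGV}. After a linear change
of the target, we may write $f=(w,z)$ with $dz=P\cdot dw$ and $P(0)=0$.
We may also write $w=(x,y)\in\K^{n-r}\times\K^r$, where the $dx_i$ are
independent at $0$ and $dy_0=0$. Set $P=(p,-t)$. Since
$\sum dP_i\wedge dw_i=0$, the differential $dp_0$ vanishes on $\ker df_0$.
As $(w,P)$ is an immersion, $(t,x)$ is a coordinate system.
With $S:=z+t\cdot y$ we have
\begin{equation}\label{eq:normal}
 f=(x,y,z)=(x,\,S_t,\,S-t\cdot S_t),\qquad \nu=(-S_x,\,t,\,1).
\end{equation}
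Conversely, this formula always defines a front. Set
\[
 F(t):=S(t,0)\in\m^3,\qquad M:=S_{tt}.
\]
Then $S_x(t,0)\in\m^2$, and we may take $\lambda=\det M$. Moreover,
\[
 J_f=\cO\{dx,\,M\,dt\},\qquad I_f=(x,F,\partial F),
\]
where $\partial F$ stands for the partial derivatives of $F$. So $Q_f$ is
the Tjurina algebra of $F$. The front is nondegenerate if and only if the
entries $M_{ij}$ $(i\le j)$ are part of a coordinate system.

\begin{lemma}\label{lem:nondeg}
If $\spn+\m^3Q_f=Q_f$, then $f$ is nondegenerate.
\end{lemma}
\begin{proof}
Every quadratic form in $t$ is then congruent modulo $\m^3$ to
$c\cdot S_x(t,0)+b\cdot\partial F$ for constant vectors $b$, $c$.
Its Hessian is $dM_0(b,c)$, so $dM_0$ is onto.
\end{proof}

\begin{lemma}\label{lem:null}
Let $f$ be nondegenerate. If a $1$-form $\alpha$ annihilates $\ker df_q$
for all $q$ near $0$, then $\alpha\in J_f+\m^k\Omega^1$ for all $k$.
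\end{lemma}
\begin{proof}
Let $a$ be the vector of the $dt$-components of $\alpha$. Then
$\operatorname{adj}(M)\,a$ vanishes on the cone $\{\det M=0\}$. Hence so
does each part of its Taylor series which is homogeneous in $M$.
The polynomial $\det M$ is irreducible, and changes sign if $\K=\R$.
So $\operatorname{adj}(M)\,a=\lambda b$ for a formal series $b$, and
$a=Mb$.
\end{proof}

We also need first order deformations of $Q_f$. Let $\Lambda=\K$ and
$\fa=I_f$, or let $\Lambda=\K[\ep]/(\ep^2)$ and $\fa=(f-\ep c)$ with
$c\in\K^{n+1}$. We assume $\Lambda\cap\fa=0$. Consider the
$\Lambda$-linear vector fields $Y$ on $\cO\otimes\Lambda$, and set
\[
 \Theta(f,\fa):=\{Y\,;\,Yf_i\in\Lambda+\fa\text{ for all }i\},\qquad
 \Theta_0(\fa):=\{Y\,;\,Y\fa\subset\fa\}.
\]

\begin{lemma}\label{lem:theta}
The map $Y\mapsto Yf \bmod\fa$ induces an isomorphism
\[
 \Theta(f,\fa)/\Theta_0(\fa)\cong\{a\in\Lambda^{n+1}\,;\,\nu\cdot a\in\fa\}.
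\]
If $\dim Q_f<\infty$, the values at $0$ of the elements of $\Theta(f,I_f)$
form a space of dimension $n+1-\dim\spn$.
\end{lemma}
\begin{proof}
The map is well defined since $\nu\cdot Yf=0$, and it is injective.
Suppose $\nu\cdot a\in\fa$. Differentiating in $t$, we get
$a_y-S_{tx}a_x\equiv Mb$ modulo $\fa$ for some $b$. Then
$Y=a_x\cdot\partial_x+b\cdot\partial_t$ satisfies $Yf\equiv a$.
Finally, an element $Y$ of $\Theta(f,I_f)$ with $Y(0)=0$ preserves $I_f$.
Conversely, a vector field which preserves a proper ideal of finite
codimension vanishes at $0$.
\end{proof}

\section{Functions with differentials in the Jacobi module}\label{sec:key}
\begin{proposition}\label{prop:key}
Let $f$ be nondegenerate. Suppose that $\ord(f\circ\gamma)\le\tau\ord\gamma$
for all formal complex arcs $\gamma\ne0$ through $0$. If $k\ge r(\tau+1)$
and $h\in R_k$, then $h\in I_f$, and $Yh\in\K+I_f$ for all
$Y\in\Theta(f,I_f)$.
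\end{proposition}

The hypothesis implies $\dim Q_f<\infty$. So we may work with Taylor
series and complex coefficients throughout this section.

Let $\Phi$ be a power series in $t=(t_1,\dots,t_r)$, possibly with
parameters, and let $d$ be the exterior derivative in $t$. Set
$\cI=(\Phi,\partial_t\Phi)$. We denote by $\cE(\Phi)$ the ideal generated
by $\Phi$ and by all $\phi$ such that
\begin{equation}\label{eq:E}
 \phi\,dt_1\wedge\dots\wedge dt_r=
 \phi_1\cdots\phi_{r-1-i}\;d\Phi\wedge d\psi_1\wedge\dots\wedge d\psi_i
 \wedge\beta .
\end{equation}
Here $0\le i\le r-1$, the $\phi_j$ and $\psi_j$ lie in $\cI$, and $\beta$
is any $(r-1-i)$-form. This ideal contains $\cI^r$. It is unchanged by
coordinate changes and by multiplying $\Phi$ by a unit.

\begin{lemma}\label{lem:BS}
Let $F\in\m^3\subset\C[[t]]$, and suppose that $\m^\tau$ lies in the
integral closure of $\cI=(F,\partial F)$. If
$dG\in(\cE(F)+\m^{r\tau})\Omega^1$, then $G\in\C+\cI$.
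\end{lemma}
\begin{proof}
If $r=1$, then $\cE(F)=\cI\supset\m^\tau$, and the assertion is clear.
Let $r\ge2$ and $G(0)=0$. By finite determinacy and truncation, we may
assume that $F$ and $G$ are polynomials. Near $0$, the hypersurface
$H=\{F=0\}$ is reduced with an isolated singularity. Its dualizing sheaf
$\omega_H$ is generated by the form $\varpi$ with
$dF\wedge\varpi=dt_1\wedge\dots\wedge dt_r$. Take a resolution
$\pi:\tilde H\to H$, which is an isomorphism outside $0$, such that
$\cI\cO_{\tilde H}=\cO(-\Delta)$.

Let $\Gamma$ be a component of $\Delta$ of multiplicity $a$, and $s$ its
equation at a general point. For $\psi\in\cI$ we have
$d\psi\in s^a\Omega^1(\log\Gamma)$. Hence \eqref{eq:E} gives
\[
 \ord_\Gamma(\phi\varpi)\ge(r-1)a-1\qquad(\phi\in\cE(F)).
\]
The same holds for $\phi\in\m^{r\tau}$, since $\ord_\Gamma\phi\ge ra$ and
$\ord_\Gamma\varpi\ge-a$. Write $dG=\sum\phi_i\,dt_i$. Since $G$ and the
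$t_i$ vanish on $\Gamma$, the identity
$s\partial_sG=\sum\phi_i\,s\partial_st_i$ gives
$\ord_\Gamma G\ge1+\min_i\ord_\Gamma\phi_i$. Therefore
\[
 G\varpi\in\pi_*\omega_{\tilde H}(-(r-1)\Delta).
\]

We conclude by the standard proof of Skoda's theorem (cf.\ \cite{LT} and
\cite[\S9.6]{La}). Since $\dim\pi^{-1}(0)=r-2$, some $r-1$ elements of
$\cI$ generate $\cO(-\Delta)$ near $\pi^{-1}(0)$. Their Koszul complex,
twisted by $\omega_{\tilde H}(-(r-1)\Delta)$, is exact. Its terms are sums
of sheaves $\omega_{\tilde H}(-j\Delta)$ with $j\ge0$. These have no higher
direct images by the relative Kawamata--Viehweg theorem, because $-\Delta$
is $\pi$-nef. So the complex stays exact under $\pi_*$, and
$G\varpi\in\cI\,\pi_*\omega_{\tilde H}\subset\cI\omega_H$.
Thus $G\in\cI$.
\end{proof}

We now regard $y$ and $z$ as independent variables, and set
\[
 \mathcal P:=\C[[t,x,y,z]],\qquad \Phi:=S(t,x)-y\cdot t-z,\qquad
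 \zeta:=\Phi,\qquad \xi:=\partial_t\Phi .
\]
Then $(t,x,\xi,\zeta)$ is a coordinate system. Let $\fM$ be the maximal
ideal of $\mathcal P$. We give the {\em weights} $0,0,1,2$ to
$t,x,\xi,\zeta$, and define the weight of a differential form to be that
of its coefficients. The derivative $d$ in $t$, with $(x,y,z)$ fixed,
splits as $d=d'+\delta$. Here $d'$ is the derivative in $t$ with
$(x,\xi,\zeta)$ fixed, and
\[
 \delta=\sum_i dt_i\wedge
 \Bigl(\sum_jM_{ij}\partial_{\xi_j}+\xi_i\partial_\zeta\Bigr).
\]
Since $d'$ preserves the weight and $\delta$ lowers it by one, we have
$d'^2=\delta^2=d'\delta+\delta d'=0$. Consider the symmetric matrix
\[
 B:=\begin{pmatrix}M&\xi\\ {}^t\xi&2\zeta\end{pmatrix},
\]
with rows and columns numbered $1,\dots,r,0$. By nondegeneracy, its
entries on and above the diagonal are part of a coordinate system of
$\mathcal P$. Let $\cD_a$ be the ideal of its minors of size $a$, so that
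$\cD_{r+2}=0$.

\begin{lemma}\label{lem:kostant}
Suppose that $j=1$, or that $j\ge1$ and $a\le r$. Then a $1$-form of weight
$j$ which is $\delta$-closed modulo $\cD_a+\fM^l$ is $\delta$-exact modulo
$\cD_a+\fM^l$.
\end{lemma}
\begin{proof}
Let $\mathfrak{gl}_{r+1}$ act on $B$ by congruence, and trivially on the
remaining coordinates. The generator $E_{ab}$ replaces the index $b$ by
$a$. Then $E_{00}$ measures the weight, and $\delta=\sum dt_i\wedge E_{i0}$
is the cochain differential of the abelian Lie algebra $\mathfrak n$
spanned by $E_{10},\dots,E_{r0}$.

The ring $\C[B]$ is the sum of the irreducible modules $U_\mu$ whose
highest weights $\mu_1\ge\dots\ge\mu_r\ge\mu_0\ge0$ have even entries.
The highest weight vectors are the products of leading principal minors
\cite[\S5.7]{GW}. In particular, $U_\mu\subset\cD_r$ if $\mu_r>0$.
So $\mathcal P/(\cD_a+\fM^l)$ is a finite sum of modules $U_\mu$, all of
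which have $\mu_r=0$ if $a\le r$.

By Kostant's theorem \cite[Theorem 5.14]{Ko}, $H^1(\mathfrak n,U_\mu)$ is
the irreducible $\mathfrak{gl}_r\times\mathfrak{gl}_1$-module of highest
weight $(\mu_1,\dots,\mu_{r-1},\mu_0-1;\mu_r+1)$. Each $dt_i$ contributes
$1$ to the last entry, so this cohomology is concentrated in forms of
weight $\mu_r$. This number is even, and it is zero if $a\le r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
{\em Step 1.} We construct $h_0=h,h_1,\dots,h_{r+1}$, with $h_j$ of weight
$j$, such that
\[
 e_j:=d'h_j+\delta h_{j+1}\in(\cD_{r+2-j}+\fM^{k-j})\Omega^1
 \qquad(0\le j\le r).
\]
Since $\partial_th\equiv Mb$ modulo $\m^k$ for some $b$, we take
$h_1=-b\cdot\xi$. For $j\ge1$ we have $\delta(d'h_j)=-d'e_{j-1}$.
A derivation maps $\cD_a+\fM^l$ into $\cD_{a-1}+\fM^{l-1}$. So $d'h_j$ is
$\delta$-closed modulo $\cD_{r+2-j}+\fM^{k-j}$, and
Lemma~\ref{lem:kostant} provides $h_{j+1}$.

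{\em Step 2.} Set $\tilde h=\sum h_j$, so that
$d\tilde h=e_0+\dots+e_r+d'h_{r+1}$. We claim that
\begin{equation}\label{eq:error}
 d\tilde h\in(\cE(\Phi)+\fM^{r\tau+1})\Omega^1 .
\end{equation}
Elements of weight at least $r$ lie in $(\zeta)+\cI^r\subset\cE(\Phi)$,
where $\cI=(\zeta,\xi)$. For $j<r$ we have $k-j\ge r\tau+1$. The ideal
$\cD_{r+1}$ has no nonzero element of weight one. So it remains to treat
an element of $\cD_a$ of weight $j$, where $2\le j<r$ and $a=r+2-j$.

Let $\cB_i$ be generated by the minors of $B$ of size $i+1$ which contain
the row $0$ but not the column $0$. These are Jacobians of $\Phi$ and $i$
of the $\xi_l$. Hence $\cI^{r-1-i}\cB_i\subset\cE(\Phi)$, and
$\cB_i\subset\cB_{i-1}$. There are three kinds of minors of size $a$.
\begin{itemize}
\item A minor of weight $2$ lies in $(\zeta)+\cI\cB_{a-2}$, by expansion
 along the column $0$.
\item A minor of weight $1$ lies in $\cB_{a-1}$.
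\item A minor of weight $0$, multiplied by $\xi_l$, lies in $\cB_{a-1}$.
 To see this, adjoin the row $0$ and the column $l$, and expand along
 that column.
\end{itemize}
So our element lies in $(\zeta)+\cI^{j-1}\cB_{r-j}\subset\cE(\Phi)$, which
proves \eqref{eq:error}.

{\em Step 3.} Let $G$ be the restriction of $\tilde h$ to $x=y=z=0$.
Then $G\equiv h$ modulo $I_f$. By the valuative criterion, $\m^\tau$ lies
in the integral closure of $(F,\partial F)$. So \eqref{eq:error} and
Lemma~\ref{lem:BS} give $h\in I_f$. That lemma also shows that
$\m^k\subset\m^{r\tau+1}\subset I_f$.

{\em Step 4.} Let $Y\in\Theta(f,I_f)$ and $Yf\equiv c$ modulo $I_f$.
Since $\nu\cdot c\in I_f$ and $S_x(t,0)\in\m^2$, we have $c_y=c_z=0$ and
\[
 c_x\cdot S_x(t,0)=a(t)F+b(t)\cdot\partial F
\]
for some $a$, $b$. The field $Y_0=c_x\cdot\partial_x-b\cdot\partial_t$
also satisfies $Y_0f\equiv c$. Hence $(Y-Y_0)h\in I_f+\m^k=I_f$.

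Regard $Y_0$ as a vector field on $(t,x,y,z)$-space. Its Lie derivative
commutes with $d$. Modulo $(x,y,z)$, we have $Y_0\Phi\equiv a\Phi$, and
hence $Y_0\cI\subset\cI$. Taking the Lie derivative of \eqref{eq:E}, we
see that $Y_0\cE(\Phi)\subset\cE(\Phi)+(x,y,z)$. So by \eqref{eq:error},
Lemma~\ref{lem:BS} applies to the restriction of $Y_0\tilde h$ to
$x=y=z=0$. This restriction is congruent to $Y_0h$ modulo $I_f$.
Therefore $Yh\in\C+I_f$.
\end{proof}

\section{Proof of the criteria for stable fronts}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:nondeg}]
For $h\in R_k$ and an arc $\gamma$, we have
\[
 \ord(h\circ\gamma)\ge\min\{\ord(f\circ\gamma),\,(k+1)\ord\gamma\}.
\]
Since $\m^\tau\subset I_k$ and $k\ge\tau$, it follows that
$\ord(f\circ\gamma)\le\tau\ord\gamma$. So Proposition~\ref{prop:key}
applies. As $f_i\in R_k$, it gives $I_k=I_f$, and shows that $V_k$ is the
space of values of $\Theta(f,I_f)$. Now use Lemma~\ref{lem:theta}.
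\end{proof}

Next we join fronts having the same Jacobi module. Let $f$ be as in
\eqref{eq:normal} with $\dim Q_f<\infty$, and let $g$ be a front with
$J_g\equiv J_f$ modulo $\m^k\Omega^1$. We assume either that $f$ is
nondegenerate and $k\ge3$, or that $k=\infty$. In the latter case all
congruences modulo $\m^k$ or $\m^{k-1}$ below are to be read as equalities.

Write $g=(w',z')$ with $dz'=P'\cdot dw'$ and $P'(0)=0$. Then
$dw'\equiv T\,dw$ modulo $\m^k$ for a matrix $T$, and conversely.
Under either assumption, the coefficients of a relation among the $dw_i$
modulo $\m^k$ vanish at $0$. So $T(0)$ is invertible, and after a linear
change of $w'$ it is the identity. Write $P'T=(p',-t')$ and set
$A:=\partial t'/\partial t$. Then $A(0)$ is invertible, since $g$ is a
front. From $d(dz')=0$ we get that
\begin{equation}\label{eq:sym}
 MA\ \text{ is symmetric modulo }\m^{k-1}.
\end{equation}
If $f$ is nondegenerate, then $NA(0)$ is symmetric for every symmetric
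$N$, so $A(0)$ is a scalar. Multiplying $z'$ by a constant multiplies $A$
by the same constant.

\begin{lemma}\label{lem:path}
If $A(0)$ has no negative real eigenvalue, then $f$ and $g$ are joined by
a family of fronts $f_s$ $(0\le s\le1)$ with $J_{f_s}\equiv J_f$ modulo
$\m^{k-1}\Omega^1$.
\end{lemma}
\begin{proof}
Set $(x_s,y_s,z_s)=(1-s)f+sg$ and
\[
 (p_s,-t_s)=\bigl((1-s)P+sP'T\bigr)\bigl((1-s)\mathrm{id}+sT\bigr)^{-1}.
\]
Then $dz_s\equiv p_s\cdot dx_s-t_s\cdot dy_s$ modulo $\m^k$, with equality
for $s=0,1$. By the hypothesis, $(t_s,x_s)$ is a coordinate system. In
these coordinates, let $f_s$ be the front \eqref{eq:normal} generated by
$S_s=z_s+t_s\cdot y_s$. Since
$dS_s\equiv p_s\cdot dx_s+y_s\cdot dt_s$, we have
$f_s\equiv(x_s,y_s,z_s)$ modulo $\m^k$, with equality for $s=0,1$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $f_s$ $(0\le s\le1)$ be a family of fronts such that $I=I_{f_s}$ and
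$\cod f_s\le1$ are independent of $s$. Then all $f_s$ are right-left
equivalent.
\end{lemma}
\begin{proof}
We use the Thom--Levine method near a fixed $s_0$. Let $\cO'$ be the ring
of germs in $(q,s)$ at $(0,s_0)$. Let $\mathcal N\subset\cO'$ consist of
the functions $\nu_s\cdot(Z_s\circ f_s)$, where $Z_s$ is a family of vector
fields on the target. As $I$ is fixed and has finite codimension, the
components of $\partial_sf_s$ lie in $I\cO'$. By Nakayama's lemma, those
of $f_s$ generate $I\cO'$. In particular, $f_s^{-1}(0)=\{0\}$ on a fixed
neighborhood.

In the stable case, $\mathcal N=\cO'$ by the preparation theorem. Hence
\begin{equation}\label{eq:homological}
 \nu_s\cdot\partial_sf_s=\nu_s\cdot(Z_s\circ f_s)
\end{equation}
for some $Z_s$ with $Z_s(0)=0$.

In codimension one, $\cO'/\mathcal N$ is generated by one element $\theta$
over the functions on the target depending on $s$. Its reduction modulo
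$s-s_0$ is $T(f_{s_0})=\K$. By the implicit function theorem, there is a
curve $c(s)$ such that the components of $(f_s-c(s))\theta$ lie in
$\mathcal N$. Since $\theta$ and the components of $\nu_s$ span the local
algebras at all nearby points, $f_s$ is stable at $q$ unless
$f_s(q)=c(s)$. So $c(s)=0$, and the origin is the only unstable point of
$f_s$. Moreover $I\cO'\subset\mathcal N$, so \eqref{eq:homological} has
a solution again.

Let $\Psi_s$ be the flow of $Z_s$ starting at $s_0$. By
\eqref{eq:homological}, the Legendrian lifts of $\Psi_s^{-1}\circ f_s$ form
a map of $(q,s)$ which is tangent to the contact structure. Its rank is
therefore exactly $n$, and its kernel is spanned by a field
$\partial_s+X_s$. The flow $\psi_s$ of $X_s$ satisfies
$f_s\circ\psi_s=\Psi_s\circ f_{s_0}$. Finally $\psi_s(0)=0$, because this
point lies in $f_s^{-1}(0)$ in the stable case, and is unstable in the
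other case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
The implication (1)$\Rightarrow$(2) follows from Lemma~\ref{lem:nondeg},
and (2)$\Rightarrow$(3) from Lemma~\ref{lem:null}. Assume (3), with $\psi$
the identity. Since $f_0$ is nondegenerate, we can arrange that $A(0)$ is
the identity. By Lemma~\ref{lem:path}, we join $f_0$ to a front equivalent
to $f$ through nondegenerate fronts having the same $R_{k-1}$. We have
$k-1=r(\tau+1)$ and $\dim\cO/I_{k-1}\le\tau$. By Theorem~\ref{thm:nondeg},
all these fronts are stable and have the ideal $I_{f_0}$. Now
Lemma~\ref{lem:trivial} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complex}]
The conditions are necessary by Theorem~\ref{thm:nondeg}. If they hold,
that theorem shows that $f$ is stable and $Q_f\cong Q_{f_0}$. By the
Mather--Yau theorem \cite{MY}, the Tjurina algebra determines $F$ up to
contact equivalence. Versal deformations of contact equivalent germs with
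the same number of parameters define equivalent fronts \cite{AGV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metric}]
The differentials of $f$ and $g$ have the same kernels. By
Lemma~\ref{lem:null}, $dw'\equiv T\,dw$ modulo $\m^k$ for large $k$, and so
$\lambda_g\equiv\lambda_f\det T$. Since $|\lambda_g|\ge C'|\lambda_f|$ for
some $C'>0$ and $\lambda_f$ has order $r$, the matrix $T(0)$ is invertible.
Thus condition (3) of Theorem~\ref{thm:stable} holds.
\end{proof}

\section{Fronts of codimension one}\label{sec:one}
Until the end of the proof of Proposition~\ref{prop:one}, we again work
with complex Taylor series. All conditions considered there are unaffected
by this.

Let $f$ be a front such that $\spn$ is a hyperplane in $Q=Q_f$. Write
$\spn=\ker\ell$ and $\tau=\dim Q$. Then $T(f)$ is a cyclic
$\cO_{n+1}$-module. For $c\in\C^{n+1}$, set
\[
 Q_c:=\cO[\ep]/(f-\ep c)\qquad(\ep^2=0).
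\]
We call $c$ {\em persistent} if the quotient of $Q_c$ by the
$\C[\ep]$-span of the $\nu_i$ has dimension $2$. This means that the
annihilator of $T(f)$ has zero derivative in the direction $c$. Hence
$\cod f=1$ if and only if no $c\ne0$ is persistent.

Set $\phi=(\nu\cdot c)(t,0)$. Then $Q_c$ is the Tjurina algebra of
$F-\ep\phi$ over $\C[\ep]$. So the kernel of $\ep:Q\to Q_c$ is the ideal
\[
 W_\phi:=\{\gamma\phi-X\phi\,;\,XF=\gamma F\}\subset Q,
\]
where $\gamma$ is a function and $X$ is a vector field in $t$.
The vector $c$ is persistent if and only if there is a linear form
$\ell_1$ on $\cO$ with
\begin{equation}\label{eq:persist}
 \ell_1(af_i)=c_i\,\ell(a)\quad(a\in\cO),\qquad \ell_1(\nu_i)=0
 \qquad(1\le i\le n+1).
\end{equation}
The first set of equations is solvable if and only if $\ell(W_\phi)=0$.
Part (1) of the next lemma is related to the conditions for Morse-type
sections of discriminants in \cite{Z,Da}.

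\begin{lemma}\label{lem:one}
Suppose that $\cod f=1$. Then the following hold{\rm:}
\begin{enumerate}
\item $\ell(W_\phi)\ne0$ for every nonzero $\phi\in\ker\ell$.
\item $F$ is weighted homogeneous in suitable coordinates, and $\spn$ does
 not contain the socle of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vectors $c$ with $\phi=0$ in $Q$ form a space of dimension $n+2-\tau$.
If (1) fails, the pairs $(\ell_1,c)$ which solve the first set of equations
in \eqref{eq:persist} form a space of dimension at least
$\tau+(n+3-\tau)$. So the solutions of the whole system have dimension at
least $2$. Those with $c=0$ are the multiples of $\ell$. Thus some $c\ne0$
is persistent, a contradiction.

The Milnor algebra $\mathcal A=\C[[t]]/(\partial F)$ has a nondegenerate
residue pairing. So $\ell$ is the pairing with an element $\gamma$
satisfying $\gamma F=0$ in $\mathcal A$. Choose $X$ with $XF=\gamma F$, and
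let $D=\gamma-X$ act on $Q$. If $X'F=\gamma'F$, then $\gamma'X-\gamma X'$
annihilates $F$, so its coefficients lie in $(\partial F)$. Therefore
\[
 \gamma(\gamma'\phi-X'\phi)=\gamma'D\phi\qquad\text{in }\mathcal A .
\]
Consequently $D\phi=0$ in $Q$ implies $\ell(W_\phi)=0$. By (1), we get
$\dim\ker D\le1$. Proposition~\ref{prop:qh} in the appendix now gives
$F\in(\partial F)$. By Saito's theorem \cite{Sa}, $F$ is then weighted
homogeneous with positive weights in suitable coordinates.

Let $E$ be the Euler field with $EF=F$. Then
\begin{equation}\label{eq:W}
 W_\phi=(\phi-E\phi)\,Q .
\end{equation}
If $\phi$ spans the socle of $Q=\mathcal A$, then $W_\phi\subset\C\phi$.
So $\ell(\phi)\ne0$ by (1).
\end{proof}

\begin{proposition}\label{prop:one}
Let $f$, $g$ be fronts with $J_f=J_g$. If $\cod f=1$, then $I_g=I_f$ and
$\cod g=1$.
\end{proposition}
\begin{proof}
{\em Step 1.} Let $\fa=(f-\ep c)$ or $\fa=I_f$ be as in
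Lemma~\ref{lem:theta}. Suppose that $\fa$ is homogeneous for some
coordinates over $\Lambda$ with positive weights, and let $E$ be the Euler
field. Let $dh=\sum H_i\,dw_i\in J_f$. Then $Eh\in\fa$, and so
$h\in\Lambda+\fa$. Evaluating $\sum dH_i\wedge dw_i=0$ on $E$ and a vector
field $Y$, we get
\begin{equation}\label{eq:euler}
 \sum E(H_i)\,Y(w_i)=\sum Y(H_i)\,E(w_i)\in\fa .
\end{equation}
If $Yw\equiv a\in\Lambda^n$ modulo $\fa$, this gives $E(H\cdot a)\in\fa$.
Hence $Yh\equiv H\cdot a\in\Lambda+\fa$.

{\em Step 2.} By Lemma~\ref{lem:one}, Step 1 applies to $I:=I_f$.
Normalize $g=(w',z')$ as in Section~\ref{sec:proof}. The differentials of
$z$, $z'$ and $w'-w$ lie in $\m J_f$. So $E$ maps these functions into
$\m I$, and hence they lie in $\m I$. By Nakayama's lemma,
$I=(w)=(w')=I_g$. In particular $z'\in(w')$, so the function $F$
associated with $g$ is also weighted homogeneous in suitable coordinates.
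Applying Step 1 to both fronts gives $\Theta(f,I)=\Theta(g,I)$. By
Lemma~\ref{lem:theta}, $\langle\nu_g\rangle$ is a hyperplane in $Q$.

{\em Step 3.} We show that $\langle\nu_g\rangle$ does not contain the
socle. Set $\fs_j=(I:\m^j)$. Since $\spn\ne Q$, we have $\m^2\not\subset I$,
that is, $\fs_2\subset\m$. Every vector field maps $\fs_1$ into $\fs_2$.

Suppose $\nu_g\cdot c\in\fs_1$, and let $Y=c_x\cdot\partial_x$ in the
coordinates \eqref{eq:normal} of $g$. Differentiating $\nu_g\cdot c$ in
$t$, we find $Yg\equiv c$ modulo $\fs_2$. Apply \eqref{eq:euler} to $g$,
with $h=f_i$. Since $E(H)\in\m$ and $\m\fs_2\subset\fs_1$, we obtain
$Yf\equiv c':=df_0(Y(0))$ modulo $\fs_2$. Now apply \eqref{eq:euler} to
$f$, with $h=z$. In the same way we obtain $\nu_f\cdot c'\in\fs_1$.
The map $c\mapsto c'$ is linear and injective, since $c=dg_0(Y(0))$ and
$\ker df_0=\ker dg_0$. Thus
\[
 \dim\{c\,;\,\nu_g\cdot c\in\fs_1\}\le
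 \dim\{c'\,;\,\nu_f\cdot c'\in\fs_1\}=n+2-\tau,
\]
where the equality is Lemma~\ref{lem:one}\,(2). This proves the claim.

{\em Step 4.} Suppose that $c\ne0$ is persistent for $g$. The corresponding
ideal $W_\phi$ lies in $\langle\nu_g\rangle$, so it is zero by Step 3.
By \eqref{eq:W}, $\phi$ is congruent modulo $(\partial F)$ to a polynomial
of the same weighted degree as $F$. Hence $\fa:=(g-\ep c)$ is homogeneous
after a coordinate change over $\C[\ep]$, and it has codimension $2\tau$.

By Step 1, $\fa\supset(f-\ep c')$ for some $c'$. The latter ideal has
codimension at most $2\tau$, so the two are equal. Also $c'\ne0$, since
otherwise $\ep c_i\in I[\ep]$ for all $i$. Step 1 gives
$\Theta(f,\fa)=\Theta(g,\fa)$. By Lemma~\ref{lem:theta}, the two maps
$\C[\ep]^{n+1}\to\cO[\ep]/\fa$ defined by $\nu_f$ and $\nu_g$ have kernels
of the same dimension. So $c'$ is persistent for $f$, a contradiction.
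\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is clearly necessary, and the stable case is contained in
Theorem~\ref{thm:stable}. Let $\cod f=1$ and $J_g=J_f$. Suppose that, after
multiplying $z'$ by a constant, $A(0)$ has no negative real eigenvalue.
Then Lemma~\ref{lem:path} with $k=\infty$, Proposition~\ref{prop:one} and
Lemma~\ref{lem:trivial} give $f\sim g$. This covers the case $\K=\C$ and
the case where $A(0)$ is a scalar.

In the remaining case $\K=\R$, $r\ge2$, and $f$ is degenerate. By
Lemma~\ref{lem:nondeg}, the hyperplane $\spn$ contains the ideal $\m^3Q$.
So this ideal is zero by Lemma~\ref{lem:one}. The socle of $Q$ is spanned
by the Hessian of $F$, which lies in $\m^r$. Hence $r=2$ and $\dim Q=4$,
so that $F$ is of type $D_4^\pm$.

Since $A$ is not a scalar, \eqref{eq:sym} shows that $M(q)$ lies in a plane
of symmetric matrices depending smoothly on $q$. The rank of $dM_0$ is at
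least $2$. So $\{M=0\}$ is a submanifold of dimension $n-2$, consisting of
degenerate and hence unstable points. We saw in the proof of
Lemma~\ref{lem:trivial} that the origin is the only unstable point.
Thus $n=2$.

By \cite[Theorem 1.1]{Saji}, a front in $\R^3$ is a
$D_4^\pm$-singularity if and only if it has corank two and
$\mp\det\operatorname{Hess}\lambda(0)>0$. Our $f$ satisfies one of these
conditions, and they depend only on $J_f$. Hence $f\sim g$. The last
assertion of the theorem is Example~\ref{ex:two} below.
\end{proof}

Corollary~\ref{cor:proj} follows, because $J_{\pi\circ f}=J_f$ and
$J_{\pi'\circ g}=J_g$.

\begin{example}[Sharpness]\label{ex:two}
The fronts $f=(t^4,t^5+t^7)$ and $g=(t^4,t^5)$ both have the Jacobi module
$\cO\,t^3dt$. For $g$ we have $P=5t/4$, and $T(g)$ has the basis
$t^2,t^3,t^7$. For $f=(w,z)$ we have $P=(5t+7t^3)/4$ and $4Pw-5z=2t^7$,
so $T(f)$ has the basis $t^2,t^3$. Thus $\cod f=2$, $\cod g=3$, and
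$f\not\sim g$.
\end{example}

\begin{example}[Nondegeneracy is not enough]
Let $f$ be the nondegenerate front in $\K^3$ generated by $S=t^7+xt^2$.
Set $g=f+(0,0,h)$, where $h=\frac{14}3t^9+\frac12xt^4$. Since $h_t=t^3M$,
the germ $g$ is a front with $J_g=J_f$. Up to scaling the axes, the
restrictions of $f$ and $g$ to the singular curve are $(t^5,t^6,t^7)$ and
$(t^5,t^6,t^7+ct^9)$ with $c\ne0$.

If these were equivalent, there would be a parameter
$u=t+\alpha t^2+\beta t^3+\cdots$ such that $u^6$ and $u^7$ lie in the span
of $t^5$, $t^6$, $t^7+ct^9$ modulo $t^{10}$. From $u^7$ we get $\alpha=0$
and $7\beta=c$, while $u^6$ gives $\beta=0$. So $f\not\sim g$.
\end{example}

\appendix
\section{A criterion for quasi-homogeneity}
\begin{proposition}\label{prop:qh}
Let $F\in\m^3\subset\C[[t_1,\dots,t_r]]$ have an isolated singularity, and
let $XF=\gamma F$. If the operator $D=\gamma-X$ on
$Q=\C[[t]]/(F,\partial F)$ has a kernel of dimension at most one, then
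$F\in(\partial F)$.
\end{proposition}
\begin{proof}
Suppose not. Then $r\ge2$ and $\gamma(0)=0$. We have $X(0)=0$, since $X$
preserves $(F,\partial F)$.

We first show, as in \cite{Sa}, that the linear part of $X$ is nilpotent.
Put $X$ in Poincar\'e--Dulac form, with semisimple part
$\sum\omega_it_i\partial_i$. Multiplying $F$ by a unit, we can remove from
$\gamma$ all terms of nonzero $\omega$-weight. Then $F$ has
$\omega$-weight zero. For each $i$, it contains a monomial $t_i^at_j$ with
$a\ge2$, because the singularity is isolated. Taking $|\omega_i|$ maximal
gives $\omega=0$.

Return to the original $F$ and $\gamma$. The operator $D$ is nilpotent, so
it is a single Jordan block with cyclic vector $1$. Looking at $Q/\m^2Q$,
we see that $u_i:=X^{i-1}\gamma$ $(1\le i\le r)$ are coordinates, and that
$Xu_r\in\m^2$. Give $u_i$ the weight $r+i-1$, and write $\partial_i$ for
$\partial/\partial u_i$. Then $X$ raises weights by at least one, and its
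part of degree one is
\[
 X_0=N+\kappa u_1^2\partial_r,\qquad N:=\sum_{i<r}u_{i+1}\partial_i ,
\]
for a constant $\kappa$. Since $D$ is a single block which raises weights,
each graded piece $\operatorname{gr}_jQ$ has dimension at most one. For the
same reason, $\kappa\ne0$ if $\operatorname{gr}_{2r}Q\ne0$, because $Du_r$
must then span this piece.

Let $F_0$ be the part of $F$ of lowest weight $e$. Then $X_0F_0=0$, and all
elements of $(F,\partial F)$ have weight at least $e-2r+1$. There are two
monomials of weight $2r+2$, so $e\le4r+1$. Hence $F_0=C+C'$, where $C$ is
cubic and $C'$ is a multiple of $u_1^4$ or of $u_1^3u_2$. Set
$q=\partial_rC$. Separating $X_0F_0=0$ by degree, we get
\[
 NC=0,\qquad \kappa u_1^2q+NC'=0,\qquad \kappa\,\partial_rC'=0 .
\]
The first equation gives $\partial_{r-j}C=(-N)^jq$ for $0\le j<r$, and
$N^rq=0$. In particular, $q=0$ implies $C=0$.

If $e<4r$, then $C'=0$ and $q$ is a nonzero multiple of $u_1^2$. This is
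impossible, as $N^ru_1^2\ne0$. So $e\ge4r$, whence
$\operatorname{gr}_{2r}Q\ne0$ and $\kappa\ne0$. It follows that $C'\ne0$.
Up to a nonzero factor, either $q=u_1u_2$, or $r\ge3$ and
$q=3u_2^2+u_1u_3$. Now
\[
 \partial_{r-j}q=\partial_r\partial_{r-j}C=(-1)^j\partial_rN^jq,
\]
and both $q$ and $N^jq$ have nonnegative coefficients. So
$\partial_{r-j}q=0$ for odd $j$. But $q$ involves both $u_1$ and $u_2$,
a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko,
 {\em Singularities of Differentiable Maps, Vol.~1}, Birkh\"auser, 1985.
\bibitem{Da} J. Damon, {\em On the legacy of free divisors: discriminants
 and Morse-type singularities}, Amer. J. Math. {\bf 120} (1998), 453--492.
\bibitem{GW} R. Goodman and N. R. Wallach, {\em Symmetry, Representations,
 and Invariants}, Springer, 2009.
\bibitem{I} G. Ishikawa, {\em Recognition problem of frontal
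 singularities}, arXiv:1808.09594.
\bibitem{IS} S. Izumiya and K. Saji, {\em The mandala of Legendrian
 dualities for pseudo-spheres in Lorentz--Minkowski space and ``flat''
 spacelike surfaces}, J. Singul. {\bf 2} (2010), 92--127.
\bibitem{IST} S. Izumiya, K. Saji and M. Takahashi, {\em Horospherical flat
 surfaces in hyperbolic $3$-space}, J. Math. Soc. Japan {\bf 62} (2010),
 789--849.
\bibitem{KRSUY} M. Kokubu, W. Rossman, K. Saji, M. Umehara and K. Yamada,
 {\em Singularities of flat fronts in hyperbolic space}, Pacific J. Math.
 {\bf 221} (2005), 303--351.
\bibitem{Ko} B. Kostant, {\em Lie algebra cohomology and the generalized
 Borel--Weil theorem}, Ann. of Math. {\bf 74} (1961), 329--387.
\bibitem{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry II},
 Springer, 2004.
\bibitem{LT} J. Lipman and B. Teissier, {\em Pseudo-rational local rings
 and a theorem of Brian\c con--Skoda about integral closures of ideals},
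 Michigan Math. J. {\bf 28} (1981), 97--116.
\bibitem{MY} J. N. Mather and S. S.-T. Yau, {\em Classification of isolated
 hypersurface singularities by their moduli algebras}, Invent. Math.
 {\bf 69} (1982), 243--251.
\bibitem{Sa} K. Saito, {\em Quasihomogene isolierte Singularit\"aten von
 Hyperfl\"achen}, Invent. Math. {\bf 14} (1971), 123--142.
\bibitem{Saji} K. Saji, {\em Criteria for $D_4$ singularities of wave
 fronts}, Tohoku Math. J. {\bf 63} (2011), 137--147.
\bibitem{SUY} K. Saji, M. Umehara and K. Yamada, {\em $A_k$ singularities
 of wave fronts}, Math. Proc. Cambridge Philos. Soc. {\bf 146} (2009),
 731--746.
\bibitem{Z} V. M. Zakalyukin, {\em Reconstructions of fronts and caustics
 depending on a parameter and versality of mappings}, J. Soviet Math.
 {\bf 27} (1984), 2713--2735.
\end{thebibliography}
\end{document}
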